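\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=green]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}

\title[Unipotent-free abelian subgroups are separable]{A short proof that unipotent-free abelian subgroups of linear groups are separable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing

\begin{abstract}
Tsouvalas proved that, in a finitely generated linear group of characteristic zero, abelian subgroups without non-trivial unipotent elements are separable. We give a short proof from three classical facts of commutative algebra and number theory.
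\end{abstract}

\maketitle

\section{Introduction}

The \emph{profinite closure} of a subgroup $H$ of a group $\Gamma$ is the subgroup $\overline{H}:=\bigcap_N HN$, where $N$ runs over the finite-index normal subgroups of $\Gamma$. One says that $H$ is \emph{separable} if $\overline{H}=H$, that is, if each element outside $H$ stays outside the image of $H$ in some finite quotient of $\Gamma$. A group of matrices is \emph{unipotent-free} if the identity is its only element with all eigenvalues equal to $1$. This note gives a new proof of the following theorem of Tsouvalas \cite[Theorem 1]{Tso}.

\begin{theorem}\label{main}
If ${\bf F}$ is a field of characteristic zero and $\Gamma<\GL_n({\bf F})$ is finitely generated, then every unipotent-free abelian subgroup $H<\Gamma$ is separable in $\Gamma$.
\end{theorem}

The proof in \cite{Tso} quotes two substantial results: the injective specialization theorem of Grunewald--Segal \cite{GS} and Chevalley's theorem on units \cite{Che}. It then argues by induction on the rank, treating one diagonal entry at a time, with two cases at each step and repeated passage to finite-index subgroups.

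We quote neither result and need no induction. A single injective specialization is hard to find, but finitely many that are jointly injective serve equally well, and these exist for an elementary reason (Lemma \ref{special}). The case of Chevalley's theorem that we need is proved in full (Proposition \ref{units}). The induction is replaced by a direct computation of the profinite closure, which treats all diagonal entries at once (Theorem \ref{closure}).

Several of the ideas are borrowed. The combination of specialization, Chevalley's theorem and triangular form appears in \cite{Tso} and in the earlier preprint of Alperin--Farb \cite{AF}, which builds on Formanek \cite{For}. McReynolds \cite[\S 3]{McR} used the congruence subgroup property to separate solvable subgroups of arithmetic groups. Our proof of Proposition \ref{units} follows Chevalley's Kummer-theoretic strategy. Its Galois computation is a known proof of Schinzel's theorem on abelian binomials \cite{Sch}, which we recall as being due to W\'ojcik and Stevenhagen. The end of the proof of Theorem \ref{closure} adapts the familiar argument that retracts of residually finite groups are separable \cite{HW}.

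\section{Proof of Theorem \ref{main}}

For an abelian group $G$, we write $G^m$ for its subgroup of $m$-th powers. We use the following three facts. In the first two, $A$ is an integral domain which is finitely generated as a ring.

\begin{enumerate}
\item[(a)] \emph{Extension of homomorphisms} \cite[Proposition 5.23]{AM}. Given a subring $A_0\subset A$ and $0\neq v\in A$, there is $0\neq c\in A_0$ with the following property. Every homomorphism $\theta$ from $A_0$ to an algebraically closed field with $\theta(c)\neq0$ extends to $A$ in such a way that $\theta(v)\neq 0$.
\item[(b)] \emph{The unit theorem} \cite{Sam}. The unit group $A^\times$ is finitely generated.
\item[(c)] \emph{Split primes} \cite[Chapter VII, \S 13]{Neu}. If a monic polynomial over a number field $L$ is a product of linear factors modulo all but finitely many primes of $L$, then it is a product of linear factors over $L$.
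\end{enumerate}

Fact (c) needs only the simple pole of Dedekind zeta functions at $1$: if $M$ is the splitting field, then $\zeta_M$ and $\zeta_L^{[M:L]}$ agree up to finitely many Euler factors.

\begin{lemma}\label{special}
Let $A$ be a finitely generated domain of characteristic zero. There are a number field $K$, an integer $b\geq1$ and ring homomorphisms $\theta_1,\ldots,\theta_k:A\to\mathcal{O}_K[\frac1b]$ such that the group
$$W:=\{u\in A^\times:\theta_1(u)=\cdots=\theta_k(u)=1\}$$
is trivial.
\end{lemma}

\begin{proof}
Homomorphisms $A\to\Qbar$ exist, by (a) with $A_0=\mathbb{Z}$. Using (b), choose a non-empty finite family of them for which $W$ has the least possible rank. Suppose that $1\neq u\in W$. Then $u$ is transcendental over $\mathbb{Q}$, since otherwise $\theta_1(u)=1$ would be a root of its minimal polynomial. By (a) with $A_0=\mathbb{Z}[u]$, some $\theta:A\to\Qbar$ sends $u$ to an integer $t\geq 2$. As $t$ has infinite order in $\Qbar^\times$, adding $\theta$ to the family lowers the rank of $W$, a contradiction. So $W$ is trivial. The rings $\theta_j(A)$ are finitely generated, and hence lie in a common $\mathcal{O}_K[\frac1b]$.
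\end{proof}

\begin{proposition}[Chevalley]\label{units}
Let $R=\mathcal{O}_K[\frac1b]$, where $K$ is a number field, and let $m\geq1$. There is a non-zero ideal $\mathfrak{a}\subset R$ such that every $u\in R^\times$ with $u\equiv1\pmod{\mathfrak{a}}$ lies in $(R^\times)^m$.
\end{proposition}

\begin{proof}
Let $w$ be the number of roots of unity in $K$.

\begin{claim}\label{claim}
Let $r\geq 1$. If $u\in R^\times$ is an $r$-th power modulo every maximal ideal of $R$, then $u^w\in(R^\times)^r$.
\end{claim}

Let $\zeta$ be a primitive $r$-th root of unity and $L:=K(\zeta)$. Modulo any prime of $L$ not dividing $b$, the polynomial $X^r-u$ has a root $c$, and so equals $\prod_{i=1}^r(X-\zeta^ic)$. By (c), we have $u=y^r$ for some $y\in L$.

Let $d$ be the order of $u$ in $K^\times/(K^\times)^r$, a divisor of $r$. Take $\sigma$ in the abelian group $\mathrm{Gal}(L/K)$ and write $\sigma(\zeta)=\zeta^a$. Any $\tau\in\mathrm{Gal}(L/K)$ multiplies $y$ by a power $\eta$ of $\zeta$, and then
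$$\tau(\sigma(y))=\sigma(\eta y)=\eta^a\sigma(y),\qquad \tau(y^a)=\eta^ay^a.$$
Hence $y^a/\sigma(y)\in K$. The $r$-th power of this element is $u^{a-1}$, so $d$ divides $a-1$, and $\sigma$ fixes $\zeta^{r/d}$. Since $\sigma$ was arbitrary, $K$ contains a primitive $d$-th root of unity, and $d$ divides $w$. Thus $u^w$ has an $r$-th root in $K$. This root is a unit of $R$ because $R$ is integrally closed, which proves the claim.

\smallskip

Now fix a maximal ideal $\mathfrak{q}$ of $R$ not containing $w$, and set $e:=|(R/\mathfrak{q})^\times|$ and $r:=wem$. By (b), there are finitely many cosets of $(R^\times)^r$ in $R^\times$. For each coset whose elements fail to be $r$-th powers modulo some maximal ideal, select one such ideal. Let $\mathfrak{a}$ be the product of $\mathfrak{q}$ and the selected ideals.

A unit $u\equiv1\pmod{\mathfrak{a}}$ lies in none of those cosets, so Claim \ref{claim} gives $u^w=z^{wem}$ with $z\in R^\times$. Then $uz^{-em}$ is a root of $X^w-1$ congruent to $1$ modulo $\mathfrak{q}$. This polynomial has no repeated root modulo $\mathfrak{q}$, so $u=z^{em}$.
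\end{proof}

We turn to the group $\Gamma$. Let $\mathsf{B}$ and $\mathsf{U}$ be the groups of upper triangular and upper unitriangular matrices in $\GL_n({\bf F})$. The entries of the elements of $\Gamma$ generate a finitely generated domain $A$. For each finite-index ideal $I\subset A$, the kernel $\Gamma(I)$ of $\Gamma\to\GL_n(A/I)$ has finite index in $\Gamma$. These ideals intersect in zero, because (a) with $A_0=\mathbb{Z}$ maps any $v\neq0$ to a non-zero element of some $\overline{\mathbb{F}}_p$, and the image of $A$ there is finite. So a matrix in $\Gamma$ that is upper triangular, unitriangular or trivial modulo every $I$ has that property itself. This gives the well-known fact (cf.\ \cite{Ber}) that
\begin{equation}\label{closed}
\Gamma\cap\mathsf{B},\quad\Gamma\cap\mathsf{U}\quad\text{and}\quad\{1\}\quad\text{are separable in }\Gamma.
\end{equation}

\begin{theorem}\label{closure}
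Let $\Gamma<\GL_n({\bf F})$ be finitely generated, with ${\bf F}$ of characteristic zero. Every subgroup $S<\Gamma\cap\mathsf{B}$ satisfies $\overline{S}=S\cdot\overline{S\cap\mathsf{U}}$.
\end{theorem}

\begin{proof}
Set $T:=\Gamma\cap\mathsf{B}$, and take $\theta_1,\ldots,\theta_k:A\to R=\mathcal{O}_K[\frac1b]$ from Lemma \ref{special}. Let $E$ be the product of $kn$ copies of $R^\times$, a finitely generated abelian group. The diagonal entries $g_{ii}$ of any $g\in T$ are units of $A$, so
$$\delta:T\to E,\qquad \delta(g):=\big(\theta_j(g_{ii})\big)_{i,j},$$
is a homomorphism. By Lemma \ref{special}, its kernel is $\Gamma\cap\mathsf{U}$. Given $m\geq 1$, take $\mathfrak{a}$ from Proposition \ref{units}. Since $R/\mathfrak{a}$ is finite, $N_m:=\Gamma\big(\bigcap_j\theta_j^{-1}(\mathfrak{a})\big)$ is a finite-index normal subgroup of $\Gamma$, and
\begin{equation}\label{cont}
\delta(T\cap N_m)\subset E^m.
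\end{equation}

Let $g\in\overline{S}$; we must show that $g\in S\cdot\overline{S\cap\mathsf{U}}$, the other inclusion being clear. By \eqref{closed}, $g\in T$. For every $m$ we therefore have $g\in S(T\cap N_m)$, and so $\delta(g)\in\delta(S)E^m$. In the finitely generated abelian group $E/\delta(S)$, only the identity is an $m$-th power for all $m$. Hence $\delta(g)\in\delta(S)$. After multiplying $g$ on the left by an element of $S$, we may assume that $\delta(g)=1$.

Let $N$ be any finite-index normal subgroup of $\Gamma$, and let $m$ be the order of the torsion subgroup of $Q:=E/\delta(S\cap N)$. Then $Q^m$ is torsion-free, while the image of $\delta(S)$ in $Q$ is finite, so
$$\delta(S)\cap E^m\subset\delta(S\cap N).$$
Write $g=sx$ with $s\in S$ and $x\in N\cap N_m$; note that $x\in T$. By \eqref{cont}, $\delta(s)=\delta(x)^{-1}$ lies in $\delta(S)\cap E^m$, and hence in $\delta(S\cap N)$. Thus $s\in(S\cap\mathsf{U})(S\cap N)$, and $g\in(S\cap\mathsf{U})N$. As $N$ was arbitrary, $g\in\overline{S\cap\mathsf{U}}$.
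\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may take ${\bf F}$ to be algebraically closed. Commuting matrices are then simultaneously triangularizable, so after conjugating $\Gamma$ we have $H<\mathsf{B}$. By hypothesis $H\cap\mathsf{U}=\{1\}$, and Theorem \ref{closure} together with \eqref{closed} gives $\overline{H}=H\cdot\overline{\{1\}}=H$.
\end{proof}

\begin{rmk}
Theorem \ref{closure} also recovers the criterion of \cite[Theorem 4]{Tso}, that a subgroup $S<\Gamma\cap\mathsf{B}$ is separable exactly when $S\cap\mathsf{U}$ is. If $S\cap\mathsf{U}$ is separable, the formula gives $\overline{S}=S$. The converse holds by \eqref{closed}, since an intersection of separable subgroups is separable.
\end{rmk}

\end{document}
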